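\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemm}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}

\begin{document}

\title{\bf A Short Proof of Normal Approximation\\ for Stabilizing Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the Penrose--Yukich bound on the rate of
normal approximation for sums of exponentially stabilizing scores over
marked Poisson points, with a moment of any order greater than two. The
Stein's method estimate behind the original proof is replaced by one
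identity for the characteristic function. Beyond elementary inequalities,
we quote only Esseen's smoothing inequality and the Mecke formula.
\end{abstract}

\section{Introduction}

Many statistics of a spatial Poisson process are sums of scores, one for
each point, which {\em stabilize}: a score is determined by the
configuration within a random distance of its point. Penrose and Yukich
\cite{PY} bounded the Kolmogorov distance between such a sum and the normal
law, assuming only that this random distance has exponential tails and that
the scores have a moment of order $p>2$.

Their proof, which develops that of Avram and Bertsimas \cite{AB}, groups
the scores into cubes so as to obtain variables with a dependency graph.
The normal approximation itself then comes from a theorem of Chen and Shao
\cite{CS}, proved by Stein's method and a conditional concentration
inequality. The shortest earlier proof of such a theorem that we know is
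due to Janisch \cite{Ja}. It combines a smoothed Stein equation, a
combinatorial inequality for adjacent pairs, and induction on the number of
summands.

In this note we simplify both the normal approximation and the reduction to
it. First, we prove the dependency graph bound directly. A three-term
identity gives a linear differential equation for the characteristic
function, and H\"older's inequality bounds its coefficients. No
concentration inequality, induction or solution of Stein's equation is
needed. Second, we bound the moments of the sum over a cube by H\"older's
inequality, in place of the conditioning and dyadic decomposition of
\cite{PY}. Third, we localize the scores in a way that makes independence
between distant cubes immediate.

The differential equation method is due to Tikhomirov \cite{Ti}, as is the
idea of removing successive shells of neighbors of a summand and using the
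independence of non-adjacent shells. The work closest to ours is that of
R\"ollin \cite[Section 2]{Ro}; see also \cite{ER}. We follow him in bounding
the inhomogeneous term by a variance, and in the way we integrate the
equation. For a dependency graph his variance terms call for moments of
order at least four. What we add is a choice of remainder, (\ref{Hdef})
below, whose variance is small enough under any moment of order greater
than two.

Other methods have a different scope. The Fourier argument of Janisch and
Leh\'ericy \cite{JL} uses cumulants, and gives a slower rate for unbounded
summands. The Malliavin--Stein method \cite{LPS,LSY} removes the logarithmic
factors from the bound of \cite{PY}, but assumes moments of order greater
than four, also after further points are inserted. Trauthwein \cite{Tr}
needs only moments of order $2+\varepsilon$, but these are moments of
add-one costs, about which nothing is assumed here.

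\section{General results}

We work in the setting of \cite{PY}. Let $d\geq1$, let $\ka$ be a bounded
probability density on $\R^d$ with compact support $A$, and let $A_\la$,
$\la\geq1$, be Borel subsets of $A$. Marks take values in a probability
space $(\MM,\mathcal{F}_\MM,\mathbb{P}_\MM)$. Write $\Po_\la$ for a Poisson
process on $A\times\MM$ with intensity
$\la\ka(x)\,dx\times\mathbb{P}_\MM(ds)$, and $U$ for an independent mark
with law $\mathbb{P}_\MM$. The ball with center $x$ and radius $r$ is
$B_r(x)$. For $\X\subset\R^d\times\MM$ and $B\subset\R^d$, put
$\X|_B:=\X\cap(B\times\MM)$. The $L^p$ norm of a random variable is
$\|\cdot\|_p$.

A {\em score} is a measurable real function $\xi(z;\X)$ of a finite set
$\X\subset\R^d\times\MM$ and a point $z=(x,s)\in\X$. If $z\notin\X$, then
$\xi(z;\X)$ means $\xi(z;\X\cup\{z\})$. The rescaled score is
$$
\xi_\la((x,s);\X):=\xi\big((x,s);\,x+\la^{1/d}(-x+\X)\big),
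$$
where translations and dilations leave the marks unchanged.

\begin{defn}
Suppose that for each $\la\geq1$ and $x\in A_\la$ there is an a.s.\ finite
random variable $R=R(x,\la)$ such that, with $B:=B_{\la^{-1/d}R}(x)$,
\begin{equation}\label{stab}
\xi_\la((x,U);\X)=\xi_\la((x,U);\Po_\la|_B)
\end{equation}
for every finite $\X\subset A\times\MM$ with $\X|_B=\Po_\la|_B$. Put
$$
\tau(t):=\sup_{\la\geq1,\ x\in A_\la}P[R(x,\la)>t].
$$
We call $\xi$ {\em exponentially stabilizing} if
$\limsup_{t\to\infty}t^{-1}\log\tau(t)<0$, and {\em polynomially
stabilizing of order} $\gamma$ if
$\limsup_{t\to\infty}t^\gamma\tau(t)<\infty$.
\end{defn}

\begin{defn}
The {\em moment condition of order} $p$ is
\begin{equation}\label{mom}
\sup_{\la\geq1,\ x\in A_\la}\|\xi_\la((x,U);\Po_\la)\|_p<\infty.
\end{equation}
\end{defn}

Fix a bounded Borel function $f$ on $A$. The statistic of interest is
$$
T_\la:=\sum_{(x,s)\in\Po_\la|_{A_\la}}f(x)\,\xi_\la((x,s);\Po_\la).
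$$
With $\Phi$ the standard normal distribution function, set
$$
\Delta(T):=\sup_{y\in\R}\left|P\left[\frac{T-\E T}{(\Var T)^{1/2}}\leq
y\right]-\Phi(y)\right|.
$$
Statements about $\Delta(T_\la)$ refer to those $\la$ with $\Var T_\la>0$.
The following is the main theorem of \cite{PY}, with the exponent $dq$ of
the logarithm lowered to $d(q-1)$.

\begin{theo}\label{main}
Let $\xi$ be exponentially stabilizing and satisfy (\ref{mom}) for some
$p>2$. Let $2<q\leq3$ and $q<p$. There is a finite constant $C$, not
depending on $\la$, such that
$$
\Delta(T_\la)\leq C(\log\la)^{d(q-1)}\,\la\,(\Var T_\la)^{-q/2},
\qquad\la\geq2.
$$
\end{theo}

The growth of the variance is a separate question (see \cite{BY}). Often
one has
\begin{equation}\label{var}
\la^{-1}\Var T_\la\to\sigma_\infty^2\in[0,\infty)
\quad\mbox{as }\la\to\infty,
\end{equation}
and then the choice $q=3$ gives an explicit rate.

\begin{coro}\label{coro}
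Let $\xi$ be exponentially stabilizing and satisfy (\ref{mom}) for some
$p>3$. If (\ref{var}) holds with $\sigma_\infty^2>0$, then
$\Delta(T_\la)\leq C(\log\la)^{2d}\la^{-1/2}$ for $\la\geq2$.
\end{coro}

The same proof covers polynomial tails.

\begin{theo}\label{poly}
Let $\xi$ be polynomially stabilizing of order $\gamma>52d$ and satisfy
(\ref{mom}) for some $p>3$. If (\ref{var}) holds, then
$\la^{-1/2}(T_\la-\E T_\la)$ converges in distribution to
$\mathcal{N}(0,\sigma_\infty^2)$. If also $\sigma_\infty^2>0$, then
$\Delta(T_\la)\leq C\la^{26d/\gamma-1/2}$ for $\la\geq2$.
\end{theo}

\noindent{\bf Remarks}
\begin{enumerate}
\item The constant in Theorem \ref{main} depends only on $d$, $\ka$, $p$,
$q$, $\sup|f|$, the function $\tau$ and the supremum in (\ref{mom}). As in
\cite{PY}, the theorem assumes no continuity, translation invariance or
lower bound on the variance.

\item Our contribution is the proof. We claim no novelty for lowering the
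power of the logarithm; compare the bounds obtained by Stein's method in
\cite{BX,XY}.

\item Theorem \ref{poly} contains the second theorem of \cite{PY}, which
assumes $\gamma>d(150+6/p)$ and has the larger exponent
$75d/(\gamma-6d/p)-1/2$.
\end{enumerate}

\section{Applications}

\subsection{Proximity graphs and packing}

The rates in \cite[Section 3]{PY} concern nearest neighbor, Voronoi and
sphere of influence graphs, random sequential packing, and the independence
number of subcritical geometric graphs. They rest on exponential
stabilization, a moment of order $p>3$, and a variance at least of order
$\la$. Under these conditions Theorem \ref{main} gives the rate
$O((\log\la)^{2d}\la^{-1/2})$.

\subsection{Heavy-tailed weights}

Here is an example in which third moments may be infinite. Take $\MM=\R$,
with $\Var U>0$ and $\E|U|^p<\infty$ for some $p>2$, and take $A_\la=A$ and
$f\equiv1$. Let $\xi((x,s);\X)$ equal $s$ if no other point of $\X$ lies in
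$B_1(x)$, and $0$ otherwise. Then $T_\la$ is the total weight of the
isolated points, (\ref{mom}) holds, and (\ref{stab}) holds with $R=1$.
Conditioning on the locations shows that $\Var T_\la$ is at least $\Var U$
times the mean number of isolated points, and this mean is at least
$\la\exp(-2^d\|\ka\|_\infty)$. Since $\tau(1)=0$, we may take $\rho=1$ in
(\ref{goal}) below. Thus $\Delta(T_\la)\leq C\la^{1-q/2}$ for every $q$ as
in Theorem \ref{main}.

\section{Proof of Theorems}

\subsection{Normal approximation for dependency graphs}

A graph on $\{1,\dots,n\}$ is a {\em dependency graph} for $X_1,\dots,X_n$
if $(X_j)_{j\in I}$ and $(X_j)_{j\in J}$ are independent whenever $I$ and
$J$ are disjoint and no edge joins them.

We use Esseen's smoothing inequality \cite[Section XVI.3]{Fe} in the
following form. If $W$ has mean $0$, variance $1$ and characteristic
function $\varphi$, then for every $L>0$,
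\begin{equation}\label{esseen}
\Delta(W)\leq\int_0^L\frac{|\varphi(t)-e^{-t^2/2}|}{t}\,dt+\frac4L.
\end{equation}

Apart from the constant, the next statement is the uniform bound in
\cite[Theorem 2.7]{CS}. We do not recover the sharp dependence on the
degree found in \cite{Ja}, but in our application the degree is fixed.

\begin{lemm}\label{graph}
Let $2<q\leq3$. Let $X_1,\dots,X_n$ have mean zero, satisfy
$\|X_j\|_q\leq\theta$, and admit a dependency graph with all degrees less
than $D$. If $W:=\sum_jX_j$ has variance $1$, then
$\Delta(W)\leq Cn\theta^q$, where $C$ depends only on $D$ and $q$.
\end{lemm}

\begin{proof}
All constants in this proof depend only on $D$ and $q$. For each $j$ write
$W=Y_j+Z_j+V_j$, where $Y_j$ is the sum of the $X_k$ with $k$ at graph
distance at most $1$ from $j$, and $Z_j$ is the sum over distance exactly
$2$. Then $\|Y_j\|_q\leq D\theta$, $\|Z_j\|_q\leq D^2\theta$, and
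\begin{equation}\label{indep}
X_j\mbox{ is independent of }(Z_j,V_j),\qquad
(X_j,Y_j)\mbox{ is independent of }V_j.
\end{equation}
In particular,
\begin{equation}\label{one}
1=\sum_j\E[X_jY_j]\leq Dn\theta^2.
\end{equation}
Put $\beta:=n\theta^q$, so that $\theta^{q-2}\leq D\beta$. Since
$\Delta(W)\leq1$ we may assume $D\beta\leq1$. Then $\theta\leq1$, and hence
$\theta\leq\theta^{q-2}\leq D\beta$.

\medskip\noindent{\em The identity.}
For $t\geq0$ let $\varphi(t):=\E e^{itW}$, $m_j:=\E[X_je^{itY_j}]$ and
\begin{equation}\label{Hdef}
H_j:=X_j(1-e^{-itY_j})(1-e^{-itZ_j})-m_j(1-e^{-it(Y_j+Z_j)}).
\end{equation}
Multiplying out gives
$$
H_je^{itW}=(X_j-m_j)e^{itW}-X_j(e^{itZ_j}-1)e^{itV_j}
-(X_je^{itY_j}-m_j)e^{itV_j}.
$$
The last two terms have mean zero by (\ref{indep}), so
$\E[X_je^{itW}]=m_j\varphi(t)+\E[H_je^{itW}]$. Multiply by $i$, sum over
$j$, and use (\ref{one}). With $H:=\sum_jH_j$, the result is
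\begin{equation}\label{ode}
\varphi'(t)=(a(t)-t)\varphi(t)+b(t),
\end{equation}
where $a$ and $b$ are the continuous functions
$$
a(t):=i\sum_j\big(m_j-it\E[X_jY_j]+\E H_j\big),\qquad
b(t):=i\E[(H-\E H)e^{itW}].
$$

\medskip\noindent{\em The coefficients.}
For real $y$ and $\ell\in\{1,2\}$ we have
$$
|e^{iy}-1|\leq|y|,\qquad|e^{iy}-1-iy|\leq2|y|^{q-1},\qquad
|e^{iy}-1|^\ell\leq4|y|^{q-2}.
$$
As $\E X_j=0$, the first two bounds and H\"older's inequality give
\begin{equation}\label{mbd}
|m_j|\leq Ct\theta^2,\qquad|m_j-it\E[X_jY_j]|\leq Ct^{q-1}\theta^q.
\end{equation}
The key point is that $X_j$ and $Z_j$ are independent, so their product
still has a $q$th moment: $\|X_jZ_j\|_q\leq D^2\theta^2$. Since
$\ell+(q-2)\leq q$, the first and third bounds and H\"older's inequality
therefore give
\begin{align}
\E|H_j|^\ell&\leq Ct^{\ell+q-2}\,
\E\big[|X_jZ_j|^\ell|Y_j|^{q-2}+\theta^{2\ell}|Y_j+Z_j|^{q-2}\big]\notag\\
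&\leq Ct^{\ell+q-2}\theta^{2\ell+q-2},\qquad\ell=1,2.\label{Hbd}
\end{align}
By (\ref{mbd}) and the case $\ell=1$ of (\ref{Hbd}), there is a constant
$K>0$ with
$$
|a(t)|\leq K\beta t^{q-1}.
$$
Next, $H_j$ involves only summands within distance $2$ of $j$. It is thus
independent of $H_k$ unless $k$ is one of the at most $D^5$ vertices within
distance $5$ of $j$. By Cauchy--Schwarz and the case $\ell=2$,
$$
|b(t)|^2\leq\E|H-\E H|^2\leq D^5n\max_j\E|H_j|^2
\leq C\beta\theta^2t^q\leq C\beta^3t^q.
$$

\medskip\noindent{\em Integration.}
Let $L:=1/(2K\beta)$. Again because $\Delta(W)\leq1$, we may assume
$L\geq1$. For $0\leq t\leq L$ we then have $t^{q-2}\leq L$, so
$|a(t)|\leq t/2$. By (\ref{ode}), the function
$\psi(t):=\varphi(t)-e^{-t^2/2}$ satisfies
$\psi'=(a-t)\psi+ae^{-t^2/2}+b$ and $\psi(0)=0$. Hence, for $0\leq t\leq L$,
\begin{align*}
|\psi(t)|&=\left|\int_0^t\exp\Big(\int_u^t(a(v)-v)\,dv\Big)
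\big(a(u)e^{-u^2/2}+b(u)\big)\,du\right|\\
&\leq C\int_0^te^{(u^2-t^2)/4}
\big(\beta u^{q-1}e^{-u^2/2}+\beta^{3/2}u^{q/2}\big)\,du\\
&\leq C\beta t^qe^{-t^2/4}+C\beta^{3/2}t^{q/2-1},
\end{align*}
where the last step uses $\int_0^tue^{(u^2-t^2)/4}du\leq2$. Since $q>2$,
(\ref{esseen}) now yields
$$
\Delta(W)\leq C\beta+C\beta^{3/2}L^{q/2-1}+4/L.
$$
This is at most $C\beta$, because $L^{q/2-1}\leq L^{1/2}$.
\end{proof}

\subsection{An auxiliary lemma}

The Mecke formula \cite[Theorem 4.1]{LP} states that for every nonnegative
score $h$,
\begin{equation}\label{mecke}
\E\sum_{z\in\Po_\la}h(z;\Po_\la)
=\la\int_A\E[h((x,U);\Po_\la)]\,\ka(x)\,dx.
\end{equation}

\begin{lemm}\label{sum}
Let $1\leq q<p$, and let $g$ be a score with $\|g((x,U);\Po_\la)\|_p\leq M$
for all $x\in A$. Let $B\subset\R^d$ be a Borel set and put
$\nu:=\la\int_B\ka(x)\,dx$. Then
$$
\Big\|\sum_{z\in\Po_\la|_B}g(z;\Po_\la)\Big\|_q\leq CM(1+\nu),
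$$
where $C$ depends only on $p$ and $q$.
\end{lemm}

\begin{proof}
Let $N$ be the number of terms in the sum, and let
$F:=(\sum_{z\in\Po_\la|_B}|g(z;\Po_\la)|^p)^{1/p}$. By H\"older's
inequality the sum has modulus at most $N^{1-1/p}F$, and by (\ref{mecke}),
$\|F\|_p\leq M\nu^{1/p}$. Take a positive integer $k$ with
$1/k+1/p\leq1/q$. The Poisson moment $\E N^k$ is a polynomial of degree $k$
in $\nu$, so $\|N\|_k\leq C(1+\nu)$. By H\"older's inequality again,
$\|N^{1-1/p}F\|_q\leq\|N\|_k^{1-1/p}\|F\|_p\leq CM(1+\nu)$.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{poly}}

From now on $\la\geq2$, and constants do not depend on $\la$. Write
$T:=T_\la$, $\sigma:=(\Var T)^{1/2}$ and $\alpha:=1+4q/(q-2)$. Suppose that
$\rho=\rho_\la$ satisfies
\begin{equation}\label{rho}
1\leq\rho\leq C\la^{1/d},\qquad\tau(\rho)\leq C\la^{-\alpha}.
\end{equation}
We shall show that
\begin{equation}\label{goal}
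\Delta(T)\leq C\rho^{d(q-1)}\la\sigma^{-q}.
\end{equation}
Theorem \ref{main} follows on taking $\rho$ to be a large constant times
$\log\la$. For Theorem \ref{poly} take $q=3$, so that $\alpha=13$, and
$\rho=\la^{13/\gamma}$. If $\sigma_\infty^2>0$, then (\ref{goal}) and
(\ref{var}) give the stated rate, and with it the limit law. If
$\sigma_\infty^2=0$, the limit law follows from Chebyshev's inequality.

\medskip\noindent{\em Localization.}
For $z=(x,s)$ let $g(z;\X):=f(x)\xi_\la(z;\X)$ if $x\in A_\la$, and
$g(z;\X):=0$ otherwise. Thus $T=\sum_{z\in\Po_\la}g(z;\Po_\la)$. With
$r:=\la^{-1/d}\rho$, define
$$
g'(z;\X):=g(z;\X|_{B_r(x)})\,
\mathbf{1}\big\{|g(z;\X|_{B_r(x)})|^p\leq\la^\alpha\big\},
$$
and put $T':=\sum_{z\in\Po_\la}g'(z;\Po_\la)$.

Fix $x\in A_\la$, and let $G$ and $G'$ be the values of $g$ and $g'$ at
$((x,U);\Po_\la)$. On the event $\{R(x,\la)\leq\rho\}$, (\ref{stab})
applies to both $\X=\Po_\la$ and $\X=\Po_\la|_{B_r(x)}$, so that
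$G'=G\,\mathbf{1}\{|G|^p\leq\la^\alpha\}$. Hence (\ref{mom}), (\ref{rho})
and Markov's inequality give
\begin{align*}
\E|G'|^p&\leq\E|G|^p+\la^\alpha\tau(\rho)\leq C,\\
P[G\neq G']&\leq\la^{-\alpha}\E|G|^p+\tau(\rho)\leq C\la^{-\alpha}.
\end{align*}
So Lemma \ref{sum} applies to both $g$ and $g'$, and
$\|T\|_q+\|T'\|_q\leq C\la$. Also, (\ref{mecke}) with
$h=\mathbf{1}\{g\neq g'\}$ gives $P[T\neq T']\leq C\la^{1-\alpha}$. By
H\"older's inequality and the choice of $\alpha$, there is a constant
$C_0>0$ with
\begin{equation}\label{close}
\|T-T'\|_2\leq\|T-T'\|_q\,P[T\neq T']^{1/2-1/q}\leq C_0/\la.
\end{equation}
Put $\sigma':=(\Var T')^{1/2}$. By (\ref{close}), both $|\E T-\E T'|$ and
$|\sigma-\sigma'|$ are at most $C_0/\la$. If $\sigma\leq2C_0$, then
(\ref{goal}) holds with $C=(2C_0)^q$. We may therefore assume
$\sigma>2C_0$, and then $\sigma/2\leq\sigma'\leq2\sigma$.

\medskip\noindent{\em Cubes.}
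As in \cite{AB,PY}, partition $\R^d$ into a grid of cubes, here of side
$3r$, and let $Q_1,\dots,Q_n$ be those which meet $A$. Since $A$ is bounded
and $r\leq C$, we have $n\leq Cr^{-d}=C\la\rho^{-d}$. Write
$$
T'=\sum_{j=1}^nS_j,\qquad S_j:=\sum_{z\in\Po_\la|_{Q_j}}g'(z;\Po_\la).
$$
As $\la\int_{Q_j}\ka(x)\,dx\leq3^d\|\ka\|_\infty\rho^d$, Lemma \ref{sum}
gives $\|S_j\|_q\leq C\rho^d$.

Join two cubes by an edge when their closures meet, so that all degrees are
less than $3^d$. By construction $S_j$ depends only on the points of
$\Po_\la$ within distance $r$ of $Q_j$. Distinct cubes which are not joined
are at least $3r$ apart, and the restrictions of $\Po_\la$ to disjoint
regions are independent. We thus have a dependency graph for the $S_j$.
Lemma \ref{graph}, with $X_j=(S_j-\E S_j)/\sigma'$ and
$\theta=C\rho^d/\sigma$, gives
\begin{equation}\label{local}
\Delta(T')\leq C\rho^{d(q-1)}\la\sigma^{-q}.
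\end{equation}

\medskip\noindent{\em Return to $T$.}
Let $\eta:=\sigma/\sigma'\in[1/2,2]$ and $\delta:=(\E T-\E T')/\sigma'$.
When $T=T'$, the inequalities $(T-\E T)/\sigma\leq y$ and
$(T'-\E T')/\sigma'\leq\eta y+\delta$ are equivalent. Since $\Phi'(y)$ and
$|y|\Phi'(y)$ are at most $1/2$, the mean value theorem gives
$|\Phi(\eta y+\delta)-\Phi(y)|\leq|\delta|+|\eta-1|$. Therefore
\begin{align*}
\Delta(T)&\leq\Delta(T')+P[T\neq T']+|\delta|+|\eta-1|\\
&\leq\Delta(T')+C\la^{-2}+C(\la\sigma)^{-1}.
\end{align*}
The last two terms are at most $C\la\sigma^{-q}$, because
$\sigma\leq\|T\|_q\leq C\la$ and $q\leq3$. Together with (\ref{local}) this
proves (\ref{goal}), and with it both theorems. \qed

\end{document}
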